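\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\ix}{\mathcal{X}}
\newcommand{\iy}{\mathcal{Y}}
\newcommand{\iz}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oxvir}{\mathcal{O}_{\mathcal{X}}^{vir}}
\newcommand{\oxmvir}{\mathcal{O}_{\mathcal{X}_\mu}^{vir}}
\newcommand{\oivir}{\mathcal{O}_{I\mathcal{X}}^{vir}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large The virtual Kawasaki formula via Hilbert series
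\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tonita's virtual Kawasaki formula expresses holomorphic Euler
characteristics on a compact orbispace $\ix$ with a perfect obstruction
theory, embedded in a smooth orbifold, in terms of the inertia stack of
$\ix$. We deduce it from the ordinary Kawasaki formula by elementary
commutative algebra. The virtual structure sheaf is the value at $t=1$ of a
normalized Hilbert series. Restriction to the inertia stack commutes with
forming this series, up to a polynomial divisible by $1-t$, and the formula
follows. No deformation of cones, homotopy invariance, excess intersection
formula or virtual pull-back is needed.
\end{abstract}

\section{Introduction}

On a compact complex manifold $\iy$ the Euler characteristic of a coherent
sheaf $\cF$ is the integral of $\ch(\cF)\Td(T_\iy)$. On a smooth compact
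orbifold there are further terms, found by Kawasaki \cite{kaw}. They are all
collected in one integral over the inertia stack $i:I\iy\to\iy$:
\begin{align}
\chi(\iy,\cF)=\int_{I\iy}
\frac{\tau(\Tr(i^*\cF))}{\ch\Tr(\Lambda^\bullet N^*)} . \label{kawasaki}
\end{align}
Kawasaki treats vector bundles. For the version with coherent sheaves, in
which $i^*$ is the derived pull-back, see To\"en \cite{toen1,toen2}.

The notation is as follows. Stacks are Deligne--Mumford and of finite type
over $\mathbb{C}$. We write $K_0$ for the Grothendieck group of coherent
sheaves and $K^0$ for that of vector bundles, and we usually omit pull-backs
of bundles.

The inertia stack parametrizes pairs $(p,g)$ with $g$ an automorphism of
$p$. Over a chart $[U/G]$ it is the disjoint union of the stacks
$[U^g/Z_G(g)]$, one for each conjugacy class in $G$. Its connected
components are called \emph{strata}. The symmetry $g$ splits any coherent
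sheaf $\cF$ on the inertia stack into eigensheaves $\cF_\zeta$. The fixed
part, the moving part and the trace are
\begin{align*}
\cF^f=\cF_1,\qquad \cF^m=\bigoplus_{\zeta\neq1}\cF_\zeta,\qquad
\Tr(\cF)=\sum_\zeta\zeta\,[\cF_\zeta].
\end{align*}
The trace is multiplicative for tensor products with bundles. For a bundle
$W$ put $\Lambda^\bullet W=\sum_k(-1)^k[\Lambda^kW]$. If $W^f=0$, then
$\Tr(\Lambda^\bullet W)$ has rank $\prod(1-\zeta)\neq0$, where $\zeta$ runs
over the eigenvalues of $g$, so its Chern character is invertible. This
applies to the conormal bundle $N^*$ of $i$, since
\begin{align}
(i^*\Omega_\iy)^f=\Omega_{I\iy},\qquad (i^*\Omega_\iy)^m=N^*. \label{omega}
\end{align}

Finally, $\tau$ is the Riemann--Roch homomorphism from $K_0$ to homology
with complex coefficients. It is defined on singular stacks too (see
\cite{toen1,toen2}, or \cite{edgr} for quotient stacks). It commutes with
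push-forward by closed embeddings, satisfies
$\tau(W\otimes\alpha)=\ch(W)\cap\tau(\alpha)$, and on a smooth stack $\iz$
is given by $\tau(\alpha)=\ch(\alpha)\Td(T_\iz)\cap[\iz]$. Our integrals are
degrees on stacks. Kawasaki integrates instead over the effective orbifold
underlying a stratum, and divides by its \emph{multiplicity}, the order of
its generic stabilizer. Accordingly, the \emph{fake Euler characteristic} on
a stratum $\iz_\mu$ with multiplicity $m_\mu$ is given by
\begin{align}
\frac1{m_\mu}\,\chi^f\Big(\iz_\mu,\frac\alpha\beta\Big)
=\int_{\iz_\mu}\frac{\tau(\alpha)}{\ch(\beta)} , \label{fake}
\end{align}
for $\alpha\in K_0(\iz_\mu)\otimes\mathbb{C}$ and
$\beta\in K^0(\iz_\mu)\otimes\mathbb{C}$ of nonzero rank.

Now consider a stack $\ix$ with a closed embedding $j:\ix\to\iy$ in a smooth
proper stack. Suppose that $\ix$ has a perfect obstruction theory
$E^\bullet=[E^{-1}\to E^0]$ in the sense of \cite{behfan}, and let $E_1,E_0$
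be the bundles dual to $E^{-1},E^0$. The obstruction theory determines a
cone $D\subset E_1$. The derived restriction of $\cO_D$ to the zero section
is the virtual structure sheaf $\oxvir\in K_0(\ix)$ of \cite{lee}.

Let $\ix_\mu$ be the strata of $I\ix$. Each is given the multiplicity
$m_\mu$ of the stratum of $I\iy$ which contains it. The fixed part of
$E^\bullet$ is a perfect obstruction theory on $\ix_\mu$ (we check this in
Section 2), and it defines $\oxmvir$. The moving part defines the virtual
normal bundle $N_\mu^{vir}=[E_0^m]-[E_1^m]$, and
$\Tr(\Lambda^\bullet(N^{vir}_\mu)^*)$ stands for the fraction
$\Tr(\Lambda^\bullet E^{0,m})/\Tr(\Lambda^\bullet E^{-1,m})$.

\begin{theorem}\label{main}
Let $V$ be a vector bundle on $\ix$ and $V_\mu$ its restriction to
$\ix_\mu$. Then
\begin{align*}
\chi\left(\ix,V\otimes\oxvir\right)=\sum_\mu\frac1{m_\mu}\,
\chi^f\left(\ix_\mu,\frac{\Tr(V_\mu\otimes\oxmvir)}
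{\Tr\left(\Lambda^\bullet(N_\mu^{vir})^*\right)}\right).
\end{align*}
\end{theorem}

\begin{remark}
The theorem is due to Tonita \cite{tonita}, who stated it for bundles pulled
back from $\iy$, for use in quantum K-theory \cite{gito}. Like him, we apply
(\ref{kawasaki}) to a sheaf pushed forward from $\ix$. The difficulty is
then to restrict $\oxvir$ to the inertia stack. In \cite{tonita} this is
done by adapting the localization argument of Graber and Pandharipande
\cite{grpa}. That takes a K-theoretic form of Vistoli's rational equivalence
between iterated normal cones \cite{kresch,lee}, the commutativity of Gysin
maps, deformations of bundle maps and the excess intersection formula. We
replace all of these by Koszul complexes and the fact that the Rees algebra
is noetherian.
\end{remark}

\begin{remark}
For quotient stacks, Ravi and Sreedhar \cite{rasr} obtain a virtual Kawasaki
formula, also with arbitrary $V$, from a virtual non-abelian localization
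theorem and the Atiyah--Segal isomorphism. Related localization formulas were
proved by Qu \cite{qu} for torus actions, using virtual pull-backs, and by
Gu\'er\'e \cite{guere} for finite groups. None of these results is used here.
\end{remark}

\begin{remark}
The expression for $\oxvir$ in Lemma \ref{hilb}(a) is Thomas'
\cite[Theorem 4.2]{thomas}, a K-theoretic analogue of a formula of Siebert
\cite{siebert}. We include its short proof. Comparing Koszul homology with
Hilbert series, and discarding error terms of lower order, is the classical
method of the theory of multiplicities \cite{serre}. Lemma \ref{restr} is a
form of the known compatibility of virtual structure sheaves with base change
\cite{lee,qu}. What we contribute is its direct proof by this method, and the
resulting proof of Theorem \ref{main}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We start with two facts about Hilbert series on a stack $\iz$. Graded sheaves
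are in non-negative degrees and have coherent homogeneous pieces. A graded
algebra $S$ has $S_0=\cO_\iz$ and is generated by $S_1$, and $S_+$ denotes
its part of positive degree. ``Locally'' refers to the \'etale topology. For
a graded sheaf $M$ and a bundle $W$ put
\begin{align*}
H(M)=\sum_n[M_n]\,t^n\in K_0(\iz)[[t]],\qquad
\lambda(W)=\sum_k(-t)^k[\Lambda^kW]\in K^0(\iz)[t].
\end{align*}
The polynomial $\lambda(W)$ is invertible as a power series, and its value at
$t=1$ is $\Lambda^\bullet W$. We will set $t=1$ only in polynomials.

First, let $M$ be a finitely generated graded $S$-module and $W\to S_1$ a map
from a bundle. Let $\Kos_k(W,M)$ be the homology sheaves of the Koszul
complex with terms $\Lambda^kW\otimes M$, where $W$ has degree $1$. They are
\emph{finitely generated graded modules over $S/WS$}. Taking the Euler
characteristic of the complex in each degree gives
\begin{align}
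\lambda(W)H(M)=\sum_k(-1)^kH(\Kos_k(W,M)). \label{koszul}
\end{align}
If $S/WS=\cO_\iz$, this is therefore a polynomial. For $M=S=\Sym W$ it
equals $1$.

Second, let $A\to S$ be a flat map of graded algebras with
$S/A_+S\cong\Sym W$. Then for every graded $A$-module $M$
\begin{align}
H(M\otimes_AS)=H(M)/\lambda(W). \label{flat}
\end{align}
Indeed, by flatness the submodules $M_{\geq n}$ induce a filtration of
$M\otimes_AS$. It is finite in each degree, and its quotients are
$M_n\otimes\Sym W$.

Let $\cI$ be the ideal of $\ix$ in $\iy$, and set
\begin{align*}
A=\bigoplus_{n\geq0}\cI^n/\cI^{n+1},\qquad \Omega=j^*\Omega_\iy,\qquad
\kappa=\frac{\lambda(E^{-1})\,\lambda(\Omega)}{\lambda(E^0)}
\in K^0(\ix)[[t]].
\end{align*}

\begin{lemma}\label{hilb}
{\rm(a)} The series $\kappa H(A)$ is a polynomial, and its value at $t=1$ is
$\oxvir$.

{\rm(b)} For any morphism $f:\iz\to\ix$ and any finitely generated graded
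$f^*A$-module $M$, the series $\kappa H(M)\in K_0(\iz)[[t]]$ is a polynomial.
\end{lemma}

\begin{proof}
Write $C=\Spec A$, $T=j^*T_\iy$ and $D=\Spec B$, where $B$ is a quotient of
$\Sym E^{-1}$. By definition \cite{behfan}, $D$ is the preimage in $E_1$ of
the intrinsic normal cone $[C/T]\subset[E_1/E_0]$. Thus $[C/T]=[D/E_0]$ as
cone stacks over $\ix$, and
\begin{align*}
P=C\times_{[C/T]}D
\end{align*}
is both an $E_0$-torsor over $C$ and a $T$-torsor over $D$. It is a cone over
$\ix$: locally the obstruction theory is given by a map of complexes, and
then $P=C\times_\ix E_0$ with the diagonal scaling. The vertex of $P$
trivializes each of the two torsors over the vertex of its base, compatibly
with scaling. So $P=\Spec S$, with flat graded maps $A\to S\leftarrow B$ such
that
\begin{align}
S/A_+S=\Sym E^0,\qquad S/B_+S=S/E^{-1}S=\Sym\Omega. \label{fibres}
\end{align}

(a) By (\ref{flat}) we have $H(A)/\lambda(E^0)=H(S)=H(B)/\lambda(\Omega)$.
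Hence
\begin{align*}
\kappa H(A)=\lambda(E^{-1})H(B)=\sum_k(-1)^kH(\Kos_k(E^{-1},B)).
\end{align*}
This is a polynomial because $B/E^{-1}B=\cO_\ix$. Its value at $t=1$ is
$\oxvir$, because the Koszul complex computes the derived restriction to the
zero section of $E_1$.

(b) Flatness and (\ref{fibres}) are preserved by base change, so we pull $A$
and $S$ back to $\iz$ and keep their names. By (\ref{flat}) and
(\ref{koszul}),
\begin{align*}
\kappa H(M)&=\lambda(\Omega)\,\lambda(E^{-1})\,H(M\otimes_AS)\\
&=\sum_k(-1)^k\lambda(\Omega)\,H(\Kos_k(E^{-1},M\otimes_AS)).
\end{align*}
These Koszul homologies are finitely generated over $S/E^{-1}S=\Sym\Omega$.
By (\ref{koszul}) with $W=\Omega$, each summand is a polynomial.
\end{proof}

A point of $\ix$ has the same automorphisms in $\ix$ as in $\iy$, so the
square
\begin{displaymath}
\begin{CD}
I\ix @>>> \ix\\
@V j' VV @VV j V\\
I\iy @> i >> \iy
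\end{CD}
\end{displaymath}
is cartesian. The ideal of $I\ix$ in $I\iy$ is therefore
$\cJ=\cI\cdot\cO_{I\iy}$. Put $A'=\bigoplus_n\cJ^n/\cJ^{n+1}$.

Filtering by powers of $\cI$ identifies the Grothendieck group of coherent
sheaves on $\iy$ supported on $\ix$ with $K_0(\ix)$. The same holds for
$I\ix\subset I\iy$. For a coherent sheaf $\cF$ on $\iy$ supported on $\ix$ we
can thus define
\begin{align*}
i^![\cF]=\sum_k(-1)^k[L_ki^*\cF]\in K_0(I\ix).
\end{align*}
In charts $i$ is the embedding $U^g\subset U$ of smooth schemes and
$L_ki^*\cF=\Tor_k^{\cO_U}(\cF,\cO_{U^g})$, so the sum is finite. By
construction $j'_*i^!=i^*j_*$. Moreover $i^!$ is $K^0(\ix)$-linear: for a
bundle $W$ and a sheaf $\cF$ on $\ix$, the natural map
$W\otimes L_ki^*\cF\to L_ki^*(W\otimes\cF)$ is an isomorphism, as one sees by
trivializing $W$.

\begin{lemma}\label{restr}
The series $\kappa H(A')$ is a polynomial, and its value at $t=1$ is
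$i^!\oxvir$.
\end{lemma}

\begin{proof}
Since $A'$ is a quotient of $A|_{I\ix}$, the first claim follows from Lemma
\ref{hilb}(b). Let $R=\bigoplus_n\cI^nu^n\subset\cO_\iy[u]$ be the Rees
algebra, and consider the graded $R$-module
\begin{align*}
Q=\cO_\iy[u]/R=\bigoplus_{n\geq0}\cO_\iy/\cI^n .
\end{align*}
Put $M^{(k)}=L_ki^*Q$. Then $M^{(0)}=\bigoplus_n\cO_{I\iy}/\cJ^n$, so
\begin{align}
(1-t)H(Q)=tH(A),\qquad (1-t)H(M^{(0)})=tH(A'). \label{samuel}
\end{align}

We claim that $\kappa H(M^{(k)})$ is a polynomial for $k\geq1$. As
$\cO_\iy[u]$ is flat over $\cO_\iy$, the connecting map embeds $M^{(k)}$ in
$L_{k-1}i^*R$. Locally the latter is computed by tensoring $R$ with a finite
free resolution of $\cO_{U^g}$ over $\cO_U$. Since $R$ is noetherian, it
follows that $M^{(k)}$ is finitely generated over $i^*R$. The ideal
$\cJ^n\subset\cO_{I\iy}$ kills the part of $M^{(k)}$ of degree $n$. Hence a
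single power of $\cJ$ kills all the generators, and so the whole module. The
filtration of $M^{(k)}$ by the submodules $\cJ^aM^{(k)}$ is therefore finite.
Its quotients are finitely generated graded modules over
$i^*(R/\cI R)=A|_{I\ix}$, and Lemma \ref{hilb}(b) gives the claim.

By definition $i^!H(Q)=\sum_k(-1)^kH(M^{(k)})$. Multiply this by
$(1-t)\kappa$, and use (\ref{samuel}) and the linearity of $i^!$:
\begin{align*}
t\,i^!\big(\kappa H(A)\big)
=t\,\kappa H(A')+(1-t)\sum_{k\geq1}(-1)^k\kappa H(M^{(k)}).
\end{align*}
By the claim, the last term vanishes at $t=1$. By Lemma \ref{hilb}(a), the
left side takes the value $i^!\oxvir$ there.
\end{proof}

We will apply Lemma \ref{hilb}(a) to $I\ix\subset I\iy$ as well. So let us
check, as in \cite[Proposition 1]{grpa}, that $E^{\bullet,f}$ is an
obstruction theory on $I\ix$. The map $E^\bullet\to[\cI/\cI^2\to\Omega]$ is
bijective on $h^0$ and surjective on $h^{-1}$. Equivalently, its mapping cone
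has no cohomology in degrees $\geq-1$. This property survives restriction to
$I\ix$, which is right exact, and passage to fixed parts, which is exact. So
it holds for the first of the maps
\begin{align*}
E^{\bullet,f}\longrightarrow
\big[(\cI/\cI^2)|_{I\ix}\to\Omega|_{I\ix}\big]^f\longrightarrow
\big[\cJ/\cJ^2\to\Omega_{I\iy}|_{I\ix}\big].
\end{align*}
The second map is bijective in degree $0$ by (\ref{omega}). It is surjective
in degree $-1$, because $\cI$ generates $\cJ$ and $g$ acts trivially on
$\cJ/\cJ^2$. Thus it has the same property, and so does the composite, as
required. We write $\oivir$ for the resulting class, whose restriction to
$\ix_\mu$ is $\oxmvir$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa'=\lambda(E^{-1,f})\lambda(\Omega_{I\iy})/\lambda(E^{0,f})$ be the
analogue of $\kappa$ for $I\ix\subset I\iy$. Splitting the three bundles in
$\kappa$ into fixed and moving parts, and using (\ref{omega}), we get
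\begin{align*}
\lambda(E^{0,m})\cdot\kappa H(A')
=\lambda(E^{-1,m})\,\lambda(N^*)\cdot\kappa'H(A').
\end{align*}
Set $t=1$, using Lemma \ref{restr} on the left and Lemma \ref{hilb}(a) on the
right. This gives, in $K_0(I\ix)$,
\begin{align}
\Lambda^\bullet E^{0,m}\otimes i^!\oxvir
=\Lambda^\bullet E^{-1,m}\otimes\Lambda^\bullet N^*\otimes\oivir .
\label{key}
\end{align}

Now apply (\ref{kawasaki}) to the class $j_*(V\otimes\oxvir)$. Its pull-back
to $I\iy$ is $j'_*(V\otimes i^!\oxvir)$, and $j'_*$ commutes with $\Tr$ and
$\tau$. By the projection formula,
\begin{align*}
\chi(\ix,V\otimes\oxvir)
=\int_{I\ix}\frac{\tau(\Tr(V\otimes i^!\oxvir))}
{\ch\Tr(\Lambda^\bullet N^*)} .
\end{align*}
To compute the integrand, tensor (\ref{key}) with $V$, apply $\tau\circ\Tr$,
and divide by the invertible classes $\ch\Tr(\Lambda^\bullet E^{0,m})$ and
$\ch\Tr(\Lambda^\bullet N^*)$. We obtain
\begin{align*}
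\chi(\ix,V\otimes\oxvir)
=\int_{I\ix}\frac{\ch\Tr(\Lambda^\bullet E^{-1,m})}
{\ch\Tr(\Lambda^\bullet E^{0,m})}\cap\tau(\Tr(V\otimes\oivir)).
\end{align*}
By (\ref{fake}), the contribution of $\ix_\mu$ to this integral is the term
indexed by $\mu$ in the theorem.
\end{proof}

\end{document}
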